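\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\de}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short existence proof for viscoelastic materials with growing cracks]
{A short existence proof for viscoelastic materials\\ with prescribed growing cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Caponi and Sapio on the
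solvability of the Kelvin--Voigt system with degenerate viscosity in a domain with
a growing crack. The approximate velocity is found on the whole time interval by
one application of the Lax--Milgram theorem, in the space of test functions of the
weak formulation. A single weighted inequality then yields both the a priori bound
and the energy--dissipation inequality.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in Dynamic Fracture is to determine the displacement of a body
$\Omega\subset\R^d$ whose crack $\Gamma_t$ grows according to an assigned law. For
antiplane motions of a viscoelastic material, Caponi and Sapio~\cite{CS} proposed
the equation
\begin{equation}\label{model}
\ddot u-\Delta u-\dive(\Psi^2\nabla\dot u)=f
\quad\text{in }\Omega\setminus\Gamma_t,\ t\in(0,T).
\end{equation}
The choices $\Psi\equiv0$ and $\Psi\equiv1$ give the wave equation and the
Kelvin--Voigt model, studied on cracked domains in~\cite{DML,Ta} (see
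also~\cite{DMT} for the former). In the Kelvin--Voigt model no energy is left to
pay for the growth of the crack. As shown in~\cite{CS}, this paradox can be avoided
by letting $\Psi=\Psi(t,x)$ vanish near the tip.

The main theorem of~\cite{CS} states that the vector--valued version
of~\eqref{model} has a weak solution which is weakly continuous in the energy space
and attains its initial data strongly. The difficulty is that the space of
admissible displacements changes with time, while the velocity is too irregular to
serve as a test function. The proof in~\cite{CS} is based on the time
discretization of Dal Maso and Larsen~\cite{DML}. It requires discrete energy
estimates, a discrete Gronwall lemma, the identification of the limits of several
interpolants, a density result from~\cite{DMT} for the test functions, and a
further passage to the limit, at each fixed time, in the discrete energy inequality.

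Later works on related models also discretize in time (see, e.g.,~\cite{CCS}), or
else freeze the domain on short intervals or combine a penalty with a Galerkin
scheme (see~\cite{BLM}). The constructions closest to ours are two which are global
in time. Dal Maso and De Luca~\cite{DMDL} solve the homogeneous undamped equation
by minimizing De Giorgi's space--time functionals. Sapio~\cite{Sa}, following
Dafermos~\cite{Da}, solves a model with memory by Lions' extension of the
Lax--Milgram theorem. That argument gives $L^2$ bounds in time and initial
conditions in weak norms; the energy--dissipation inequality is obtained
in~\cite{Sa} from a second construction, by time discretization.

Our aim is to give a simpler proof of the full result of~\cite{CS}, which is
Theorem~\ref{thm:main} below. We regard the velocity as the unknown and look for it
in the Hilbert space $\mathcal V^D$ of test functions. On this space the equation
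defines a nonnegative bilinear form, which becomes coercive once we add $\e$ times
the scalar product. The resulting solution $v_\e$ can be tested against every
element of $\mathcal V^D$, and in particular against $\rho v_\e$ for any smooth
weight $\rho=\rho(t)$. The weight $1+T-t$ gives the a priori bound, and the
nonincreasing weights vanishing at $T$ give the energy--dissipation inequality for
the limit. Thus the cracks, the coefficients, the data, and the test functions are
never approximated, no Gronwall lemma or existence theory on fixed domains is
needed, and the approximate solutions only have to converge weakly in one Hilbert
space.

The ingredients are classical. The perturbation is an elliptic regularization in
the sense of Lions~\cite[Chapter~3]{Li} (see also~\cite{St} for equations of second
order in time). An affine weight is used in~\cite{Da,Sa}, and~\cite{Sa} also
exploits the fact that integration in time respects the constraint imposed by a
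growing crack. The final step, from the energy inequality to the initial
conditions, is the usual one, as in~\cite{CS}. Our contribution is to set up the
regularization in $\mathcal V^D$, so that one approximation serves for all weights
and yields the whole theorem.

The paper has three further sections. Section~\ref{sec:not} contains the hypotheses
and the notion of weak solution. In Section~\ref{sec:ex} we state
Theorem~\ref{thm:main} and construct the solution. In Section~\ref{sec:ic} we
obtain the energy--dissipation inequality and the initial conditions, which
completes the proof.

\section{Notation and Preliminary Results}\label{sec:not}

We work under the hypotheses of~\cite{CS}. Fix $T>0$ and a bounded Lipschitz open
set $\Omega\subset\R^d$, whose boundary is partitioned into two Borel sets
$\partial_D\Omega$ and $\partial_N\Omega$, either of which may be empty. The cracks
are subject to the following conditions:
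\begin{itemize}
\item[(E1)] the crack path $\Gamma\subset\overline\Omega$ is closed and Lebesgue
negligible, and $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$;
\item[(E2)] each point of $\Gamma$ has an open neighborhood $U$ for which
$(U\cap\Omega)\setminus\Gamma$ splits into two disjoint Lipschitz open sets;
\item[(E3)] the sets $\Gamma_t\subset\Gamma$, $t\in[0,T]$, are closed and
nondecreasing in $t$.
\end{itemize}

We write $H$ for the space of square integrable vector or matrix fields on
$\Omega$, and $H_N:=L^2(\partial_N\Omega;\R^d)$. The symmetric parts of $\nabla z$
and of $y\otimes z$ are denoted by $Ez$ and $y\odot z$; derivatives in space are
always taken away from the crack. By (E1) and (E2), the set
$\Omega\setminus\Gamma$ is a finite union of Lipschitz open sets, on each of which
the trace theorem and Korn's inequality~\cite[Theorem~2.4]{OSY} hold. Hence
\[
V_t:=\{z\in L^2(\Omega\setminus\Gamma_t;\R^d):
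Ez\in L^2(\Omega\setminus\Gamma_t;\R^{d\times d}_{sym})\},\qquad
\norm{z}_{V_t}^2:=\norm{z}_H^2+\norm{Ez}_H^2,
\]
is the space $H^1(\Omega\setminus\Gamma_t;\R^d)$ with an equivalent norm, and the
trace is a bounded operator from $V:=V_T$ into $L^2(\partial\Omega;\R^d)$. Let
$V_t^D$ consist of the elements of $V_t$ with zero trace on $\partial_D\Omega$.
Both $\{V_t\}_t$ and $\{V_t^D\}_t$ are nondecreasing families of closed subspaces
of $V$, with the induced norm. Since $V_0^D$ contains
$C_c^\infty(\Omega\setminus\Gamma;\R^d)$, it is dense in $H$, and so $H$ is
continuously injected into $(V_0^D)'$.

The tensors
$\mathbb C,\mathbb B\in L^\infty(\Omega;\mathscr L(\R^{d\times d}_{sym};\R^{d\times d}_{sym}))$
are symmetric and uniformly positive definite. The scalar function $\Psi$ and its
spatial gradient $\nabla\Psi$ are essentially bounded on $(0,T)\times\Omega$. The
data are
\begin{gather*}
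f\in L^2(0,T;H),\qquad g\in H^1(0,T;H_N),\qquad w\in H^2(0,T;H)\cap H^1(0,T;V_0),\\
u^0\in V_0\ \text{ with }\ u^0-w(0)\in V_0^D,\qquad u^1\in H.
\end{gather*}
The letter $C$ stands for constants depending only on the objects fixed so far. In
terms of the stress $\sigma:=\mathbb CEu+\Psi^2\mathbb BE\dot u$ and of the unit
normal $\nu$, the problem is formally
\begin{equation}\label{system}
\ddot u-\dive\sigma=f\ \text{ in }\Omega\setminus\Gamma_t,\qquad
u=w\ \text{ on }\partial_D\Omega,\qquad
\sigma\nu=g\ \text{ on }\partial_N\Omega,\qquad
\sigma\nu=0\ \text{ on }\Gamma_t,
\end{equation}
with $u(0)=u^0$ and $\dot u(0)=u^1$. Its weak formulation involves the spaces
\begin{align*}
\mathcal V&:=\{\varphi\in L^2(0,T;V)\cap H^1(0,T;H):
\varphi(t)\in V_t\text{ for a.e. }t\},\\
\mathcal V^D&:=\{\varphi\in\mathcal V:\varphi(t)\in V_t^D\text{ for a.e. }t\},\\
\mathcal W&:=\{u\in\mathcal V:\Psi\dot u\in L^2(0,T;V),\
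\Psi(t)\dot u(t)\in V_t\text{ for a.e. }t\}.
\end{align*}
Functions of class $H^1$ in time are identified with their continuous
representatives. For $u\in\mathcal W$ one sets
\begin{equation}\label{strain}
\Psi E\dot u:=E(\Psi\dot u)-\nabla\Psi\odot\dot u\in L^2(0,T;H).
\end{equation}
If $u\in\mathcal V\cap H^1(0,T;V)$ and $\dot u(t)\in V_t$ for a.e.\ $t$, the
Leibniz rule shows that $u\in\mathcal W$ and that~\eqref{strain} is the ordinary
product of $\Psi$ and $E\dot u$.

The norms
\[
\norm{\varphi}_{\mathcal V}^2:=\int_0^T\big(\norm{\varphi}_V^2+\norm{\dot\varphi}_H^2\big)\,\de t,
\qquad
\norm{u}_{\mathcal W}^2:=\norm{u}_{\mathcal V}^2+\int_0^T\norm{\Psi E\dot u}_H^2\,\de t
\]
make $\mathcal V$, $\mathcal V^D$, and $\mathcal W$ Hilbert spaces. Indeed, a
Cauchy sequence $\{u_k\}_k$ in any of them has a limit $u$ in
$L^2(0,T;V)\cap H^1(0,T;H)$. In the case of $\mathcal W$, by~\eqref{strain} the
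sequence $\{\Psi\dot u_k\}_k$ also converges in $L^2(0,T;V)$, necessarily to
$\Psi\dot u$. The pointwise constraints pass to the limit along an a.e.\ convergent
subsequence.

We omit the time variable when possible, and we abbreviate
\begin{gather*}
a(y,z):=(\mathbb CEy,Ez)_H,\qquad b(y,z):=(\mathbb B\Psi Ey,\Psi Ez)_H,\\
A(u,\varphi):=a(u,\varphi)+b(\dot u,\varphi)-(f,\varphi)_H-(g,\varphi)_{H_N}.
\end{gather*}
For $u\in\mathcal W$, the terms containing $\Psi E\dot u$ are understood
through~\eqref{strain}. In this way $A(u,\varphi)\in L^1(0,T)$ for every
$\varphi\in\mathcal V$.

\begin{definition}[Weak solution]\label{def:weak}
A function $u\in\mathcal W$ is a \emph{weak solution} to~\eqref{system} when
$u-w\in\mathcal V^D$ and
\[
\int_0^T\big[-(\dot u,\dot\varphi)_H+A(u,\varphi)\big]\,\de t=0
\quad\text{for all $\varphi\in\mathcal V^D$ with $\varphi(0)=\varphi(T)=0$}.
\]
\end{definition}

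\section{Existence}\label{sec:ex}

The following statement is~\cite[Theorem~3.1]{CS}. Its proof occupies this section
and the next one. The symbol $C_w^0$ denotes weakly continuous functions.

\begin{theorem}\label{thm:main}
Problem~\eqref{system} has a weak solution $u\in\mathcal W$ such that
\begin{gather}
u\in C_w^0([0,T];V_T),\qquad
\dot u\in C_w^0([0,T];H)\cap H^1(0,T;(V_0^D)'),\label{reg}\\
u(t)\to u^0\ \text{ in }V_T\quad\text{and}\quad
\dot u(t)\to u^1\ \text{ in }H\quad\text{as }t\to0^+.\label{ic}
\end{gather}
In particular,
\begin{equation}\label{icmean}
\lim_{h\to0^+}\frac1h\int_0^h
\big(\norm{u(t)-u^0}_{V_t}^2+\norm{\dot u(t)-u^1}_H^2\big)\,\de t=0.
\end{equation}
\end{theorem}

We begin with the regularized problem.

\begin{lemma}\label{lem:LM}
For every $\e>0$ there is $u_\e\in\mathcal W\cap H^1(0,T;V)\cap H^2(0,T;H)$ such
that $u_\e(0)=u^0$, both $u_\e-w$ and $v_\e:=\dot u_\e-\dot w$ belong to
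$\mathcal V^D$, and
\begin{equation}\label{approx}
\e(v_\e,\varphi)_{\mathcal V}+(\dot u_\e(0)-u^1,\varphi(0))_H
+\int_0^T\big[(\ddot u_\e,\varphi)_H+A(u_\e,\varphi)\big]\,\de t=0
\quad\text{for all }\varphi\in\mathcal V^D.
\end{equation}
\end{lemma}

\begin{proof}
Given $v\in\mathcal V^D$, put
\[
Jv(t):=\int_0^tv(s)\,\de s,\qquad u:=w+(u^0-w(0))+Jv.
\]
Since the crack grows, $v(s)\in V_t^D$ for a.e.\ $s<t$, and so $Jv(t)\in V_t^D$.
Therefore $u(0)=u^0$, $u-w\in\mathcal V^D$, and $\dot u=\dot w+v\in\mathcal V$. In
particular $u\in\mathcal W\cap H^1(0,T;V)\cap H^2(0,T;H)$.

For the pair $(u,v)$, the left--hand side of~\eqref{approx} equals
$B(v,\varphi)+\ell(\varphi)$, where $\ell(\varphi)$ is its value at $v=0$ and
\[
B(v,\varphi):=\e(v,\varphi)_{\mathcal V}+(v(0),\varphi(0))_H
+\int_0^T\big[(\dot v,\varphi)_H+a(Jv,\varphi)+b(v,\varphi)\big]\,\de t.
\]
The linear form $\ell$ and the bilinear form $B$ are bounded on $\mathcal V^D$,
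because $\mathcal V\hookrightarrow C^0([0,T];H)$. Moreover,
\[
B(v,v)=\e\norm{v}_{\mathcal V}^2+\tfrac12\norm{v(0)}_H^2+\tfrac12\norm{v(T)}_H^2
+\tfrac12a(Jv(T),Jv(T))+\int_0^Tb(v,v)\,\de t\ge\e\norm{v}_{\mathcal V}^2.
\]
The Lax--Milgram theorem provides $v_\e\in\mathcal V^D$ with $B(v_\e,\cdot)=-\ell$.
\end{proof}

To estimate $u_\e$ we use the energy, the dissipation, and the total work
of~\cite{CS}. For any $u\in\mathcal W$ and a.e.\ $t$ they are given by
\begin{align*}
\mathcal E_u(t)&:=\tfrac12\norm{\dot u(t)}_H^2+\tfrac12a(u(t),u(t)),\qquad
\mathcal D_u(t):=\int_0^tb(\dot u,\dot u)\,\de s,\\
\mathcal T_u(t)&:=\int_0^t\big[(f,\dot u-\dot w)_H+a(u,\dot w)+b(\dot u,\dot w)
-(\dot u,\ddot w)_H-(\dot g,u-w)_{H_N}\big]\,\de s\\
&\qquad+(\dot u(t),\dot w(t))_H-(u^1,\dot w(0))_H
+(g(t),u(t)-w(t))_{H_N}-(g(0),u^0-w(0))_{H_N}.
\end{align*}
With $\mathcal E^0:=\frac12\norm{u^1}_H^2+\frac12a(u^0,u^0)$, we set
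\[
\mathcal G_u:=\mathcal E_u+\mathcal D_u-\mathcal E^0-\mathcal T_u,\qquad
N_u:=\Big(\int_0^T\mathcal E_u\,\de t+\mathcal D_u(T)\Big)^{1/2}.
\]
Thus the energy--dissipation inequality reads $\mathcal G_u\le0$.

Suppose that $u\in\mathcal W$ and $u(0)=u^0$. Then
$\norm{u(t)}_H\le\norm{u^0}_H+\sqrt{2T}\,N_u$, and the positivity of $\mathbb C$
and $\mathbb B$ gives, in turn,
\begin{equation}\label{coerc}
\norm{u(t)}_V+\norm{\dot u(t)}_H\le C\big(1+N_u+\mathcal E_u(t)^{1/2}\big),\qquad
\norm{u}_{\mathcal W}\le C(1+N_u).
\end{equation}
The work is affine in $u$, so the Cauchy--Schwarz and trace inequalities yield
\begin{equation}\label{work}
|\mathcal T_u(t)|\le C\big(1+\norm{u}_{\mathcal W}+\norm{u(t)}_V+\norm{\dot u(t)}_H\big)
\le C\big(1+N_u+\mathcal E_u(t)^{1/2}\big).
\end{equation}
For $u=u_\e$ these definitions and bounds are valid at every $t\in[0,T]$.

The next lemma is the core of the proof.

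\begin{lemma}\label{lem:est}
For every $\e>0$ and every nonnegative $\rho\in C^1([0,T])$ we have
\begin{equation}\label{key}
\e(\min\rho)\norm{v_\e}_{\mathcal V}^2+\rho(T)\mathcal G_{u_\e}(T)
-\int_0^T\dot\rho\,\mathcal G_{u_\e}\,\de t
\le\e\norm{\dot\rho}_\infty\norm{v_\e}_{L^2(0,T;H)}\norm{\dot v_\e}_{L^2(0,T;H)}.
\end{equation}
Moreover, with $C$ independent of $\e$,
\begin{equation}\label{bound}
\norm{u_\e}_{\mathcal W}+\sqrt\e\,\norm{v_\e}_{\mathcal V}\le C.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\e$ from $u_\e$ and $v_\e$. As
$u\in H^1(0,T;V)\cap H^2(0,T;H)$, the functions $\mathcal E_u$, $\mathcal D_u$, and
$\mathcal T_u$ are absolutely continuous, and the product rule gives
\begin{align*}
\dot{\mathcal E}_u+\dot{\mathcal D}_u&=(\ddot u,\dot u)_H+a(u,\dot u)+b(\dot u,\dot u),\\
\dot{\mathcal T}_u&=(\ddot u,\dot w)_H+a(u,\dot w)+b(\dot u,\dot w)+(f,v)_H+(g,v)_{H_N}.
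\end{align*}
Hence $\dot{\mathcal G}_u=(\ddot u,v)_H+A(u,v)$. Since $u(0)=u^0$, we also have
\[
\mathcal G_u(0)=\tfrac12\norm{\dot u(0)}_H^2-\tfrac12\norm{u^1}_H^2
-(\dot u(0)-u^1,\dot w(0))_H
=(\dot u(0)-u^1,v(0))_H-\tfrac12\norm{\dot u(0)-u^1}_H^2.
\]
Therefore the choice $\varphi=\rho v\in\mathcal V^D$ in~\eqref{approx} leads to
\[
\e(v,\rho v)_{\mathcal V}+\rho(0)\mathcal G_u(0)
+\int_0^T\rho\,\dot{\mathcal G}_u\,\de t\le0.
\]
We obtain~\eqref{key} by integrating the last term by parts and observing that
\[
(v,\rho v)_{\mathcal V}=\int_0^T\rho\big(\norm{v}_V^2+\norm{\dot v}_H^2\big)\,\de t
+\int_0^T\dot\rho\,(\dot v,v)_H\,\de t.
\]

Now let $\rho(t)=1+T-t$. The right--hand side of~\eqref{key} is then at most
$\frac\e2\norm{v}_{\mathcal V}^2$, whence
\[
\frac\e2\norm{v}_{\mathcal V}^2+\mathcal G_u(T)+\int_0^T\mathcal G_u\,\de t\le0.
\]
We discard $\int_0^T\mathcal D_u\,\de t\ge0$, and we use~\eqref{work} together with
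$\int_0^T\mathcal E_u^{1/2}\,\de t\le\sqrt T\,N_u$, to get
\[
\frac\e2\norm{v}_{\mathcal V}^2+\mathcal E_u(T)+N_u^2
\le(1+T)\mathcal E^0+\mathcal T_u(T)+\int_0^T\mathcal T_u\,\de t
\le C\big(1+\mathcal E_u(T)^{1/2}+N_u\big).
\]
By Young's inequality the left--hand side is bounded independently of $\e$,
and~\eqref{bound} follows from~\eqref{coerc}.
\end{proof}

By~\eqref{bound}, along a sequence $\e\to0^+$ the functions $u_\e$ converge weakly
in $\mathcal W$. From now on $u$ denotes their limit.

\begin{lemma}\label{lem:sol}
We have $u(0)=u^0$, $u-w\in\mathcal V^D$, and
\begin{equation}\label{limit}
\int_0^T\big[-(\dot u,\dot\varphi)_H+A(u,\varphi)\big]\,\de t=(u^1,\varphi(0))_H
\quad\text{for all $\varphi\in\mathcal V^D$ with $\varphi(T)=0$}.
\end{equation}
In particular, $u$ is a weak solution to~\eqref{system}.
\end{lemma}

\begin{proof}
The first two conditions define a closed affine subspace of $\mathcal W$, which
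contains every $u_\e$ and hence $u$. If $\varphi(T)=0$, an integration by parts
turns~\eqref{approx} into
\[
\e(v_\e,\varphi)_{\mathcal V}
+\int_0^T\big[-(\dot u_\e,\dot\varphi)_H+A(u_\e,\varphi)\big]\,\de t
=(u^1,\varphi(0))_H.
\]
The first term is $O(\sqrt\e)$ by~\eqref{bound}, and the integral is a continuous
affine function of $u_\e\in\mathcal W$. In the limit we find~\eqref{limit}.
\end{proof}

\section{Energy--Dissipation Inequality and Initial Conditions}\label{sec:ic}

We still have to prove~\eqref{reg} and~\eqref{ic}. The approximate solutions are
used only once more.

\begin{lemma}\label{lem:ae}
We have $\mathcal G_u(t)\le0$ for a.e.\ $t\in(0,T)$.
\end{lemma}

\begin{proof}
Let $\eta\in C^0([0,T])$ be nonnegative, and take $\rho(t)=\int_t^T\eta\,\de s$
in~\eqref{key}. By~\eqref{bound}, both $v_\e=\dot u_\e-\dot w$ and
$\sqrt\e\,\dot v_\e$ are bounded in $L^2(0,T;H)$, so that
\[
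\int_0^T\eta\,\mathcal G_{u_\e}\,\de t\le C\norm{\eta}_\infty\sqrt\e.
\]
On $\mathcal W$, the functional $y\mapsto\int_0^T\eta\,\mathcal G_y\,\de t$ is the
sum of a continuous nonnegative quadratic form and a continuous affine function. It
is thus weakly lower semicontinuous, and $\int_0^T\eta\,\mathcal G_u\,\de t\le0$.
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

We shall need a well--known fact, whose proof is included for completeness.

\begin{lemma}\label{lem:wc}
If a Hilbert space $X$ is continuously injected into a Hilbert space $Y$, then
every $y\in L^\infty(0,T;X)\cap C^0([0,T];Y)$ belongs to $C_w^0([0,T];X)$.
\end{lemma}

\begin{proof}
Let $M:=\norm{y}_{L^\infty(0,T;X)}$. If $t_k\to t$ and $\norm{y(t_k)}_X\le M$, then
$y(t)$ is the only possible weak cluster point of $\{y(t_k)\}_k$ in $X$. Hence
$y(t_k)\rightharpoonup y(t)$ in $X$ and $\norm{y(t)}_X\le M$. By taking $t_k$ in a
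set of full measure we see that the last bound holds for every $t$. The argument
then applies to all convergent sequences $\{t_k\}_k$.
\end{proof}

\begin{theorem}\label{thm:energy}
The function $u$ satisfies~\eqref{reg}, $\dot u(0)=u^1$, and
\begin{equation}\label{enin}
\mathcal E_u(t)+\mathcal D_u(t)\le\mathcal E^0+\mathcal T_u(t)
\quad\text{for every }t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
The formula $\langle\Lambda(t),z\rangle:=A(u,z)(t)$, $z\in V_0^D$, defines
$\Lambda\in L^2(0,T;(V_0^D)')$. Let $\theta\in C^1([0,T])$ with $\theta(T)=0$.
Since $V_0^D\subset V_t^D$, we may take $\varphi(t)=\theta(t)z$ in~\eqref{limit},
which gives
\[
\int_0^T\big(-\dot\theta\,\dot u+\theta\Lambda\big)\,\de t=\theta(0)u^1
\quad\text{in }(V_0^D)'.
\]
This means that $\dot u\in H^1(0,T;(V_0^D)')$, with $\ddot u=-\Lambda$ and
$\dot u(0)=u^1$.

Lemma~\ref{lem:ae} and~\eqref{work} imply
$\mathcal E_u\le C(1+N_u+\mathcal E_u^{1/2})$ a.e., so $\mathcal E_u$ is
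essentially bounded. By~\eqref{coerc}, $u\in L^\infty(0,T;V)$ and
$\dot u\in L^\infty(0,T;H)$. As $u$ is continuous in $H$ and $\dot u$ is continuous
in $(V_0^D)'$, Lemma~\ref{lem:wc} gives~\eqref{reg}.

By~\eqref{reg}, the functions $\mathcal D_u$ and $\mathcal T_u$ are continuous on
$[0,T]$, while $\mathcal E_u$ is lower semicontinuous. Hence the set
$\{\mathcal G_u\le0\}$ is closed. It has full measure by Lemma~\ref{lem:ae}, and so
it is the whole of $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sol} and Theorem~\ref{thm:energy}, $u$ is a weak solution
satisfying~\eqref{reg}, $u(0)=u^0$, and $\dot u(0)=u^1$. In particular
$\mathcal T_u(t)\to\mathcal T_u(0)=0$ as $t\to0^+$, and~\eqref{enin} gives
$\limsup_{t\to0^+}\mathcal E_u(t)\le\mathcal E^0$. Now
\[
\tfrac12\norm{\dot u(t)-u^1}_H^2+\tfrac12a(u(t)-u^0,u(t)-u^0)
=\mathcal E_u(t)+\mathcal E^0-\big[(\dot u(t),u^1)_H+a(u(t),u^0)\big],
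\]
and the bracket tends to $2\mathcal E^0$ by weak continuity. Hence the left--hand
side tends to zero. Since $\mathbb C$ is uniformly positive definite and
$u\in C^0([0,T];H)$, we obtain~\eqref{ic}, and with it~\eqref{icmean}.
\end{proof}

\begin{remark}
Inequality~\eqref{enin} is the energy--dissipation inequality
of~\cite[Theorem~4.2]{CS}, which is therefore recovered as well. To treat the
antiplane equation~\eqref{model}, it suffices to replace $Ez$ by $\nabla z$ and
$\nabla\Psi\odot z$ by $z\nabla\Psi$ throughout.
\end{remark}

\end{document}
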